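\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{An optimal FKN theorem and a Kindler--Safra theorem\\ for high-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein, Dinur, Filmus and Harsha proved a Friedgut--Kalai--Naor theorem for the $k$-faces of a $d$-dimensional $\lambda$-two-sided link expander, assuming that $d>4k^2$ and $\lambda<1/d$. We prove it for all $2\le k\le d$ and all $\lambda<1/2$. A Boolean function which is $\eps$-close to degree~$1$ coincides, up to negation, with the indicator of meeting a fixed set of vertices, except on an $O((1+k\lambda)^2\eps/(1-2\lambda))$ fraction of the faces. The threshold $1/2$ and the factor $(1+k\lambda)^2$ are both optimal.

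We then treat every constant degree $r$. For $k$ and $1/\lambda$ larger than a constant, a Boolean function which is close to degree $r$ is close to an integer polynomial which is a Boolean junta inside almost every face. The loss is independent of the dimension when $\lambda=O(1/k)$, and this range cannot be enlarged.
\end{abstract}

\section{Introduction}

Boolean functions of low degree are rigid. On the Boolean cube, a Boolean function which is close to degree~$1$ is close to a dictator, by the theorem of Friedgut, Kalai and Naor~\cite{FKN}, and one which is close to degree $r$ is close to a junta, by the theorem of Kindler and Safra~\cite{KS}. Both results have been carried over to the slice and to the biased cube~\cite{Fil,KK,DFH}. Dikstein, Dinur, Filmus and Harsha~\cite{DDFH} proposed high-dimensional expanders as sparse substitutes for the slice, and supported this proposal with an FKN theorem for the low levels of a very good expander.

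\smallskip
\emph{In this paper we determine how much expansion such rigidity requires.}
\smallskip

Let $X$ be a finite pure $d$-dimensional simplicial complex with a probability distribution on its top faces. Taking random subsets gives a distribution on the set $X(k)$ of faces with $k+1$ vertices. We call $X$ a \emph{$\lambda$-expander} (in full, a $\lambda$-two-sided link expander) if for every face of dimension at most $d-2$, the empty face included, the nontrivial eigenvalues of the random walk on the graph of its link lie in $[-\lambda,\lambda]$. Let $y_u$ be the indicator of containing the face $u$. A function on $X(k)$ has \emph{degree $r$} if it is a linear combination of the $y_u$ with $|u|\le r$. Two functions are \emph{$\eps$-close} if $\|F-f\|^2=\E[(F-f)^2]\le\eps$.

\subsection{Earlier work}

The FKN theorem of~\cite[Theorem 8.3]{DDFH} assumes that $d>4k^2$ and $\lambda<1/d$. It states that if $F\colon X(k)\to\{0,1\}$ is $\eps$-close to degree~$1$, then $\Pr[F\ne g]=O_\lambda(\eps)$ for some $g=\sum_vc_vy_v$ with all $c_v\in\{0,1,\frac1{k+1},\frac1{k+1}-1\}$. The proof applies Filmus's theorem for the slice~\cite{Fil} inside faces of dimensions $2k$ and $4k$, and glues the results using the agreement theorem of Dinur and Kaufman~\cite{DK}.

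Agreement theorems have since been extended to the top level of the complex, see Dikstein and Dinur~\cite{DD19} and Kaufman and Pham~\cite{KP}. This helps with the gluing, but the first step still needs a slice of $k$-faces inside $X$, and near the top level a sparse complex need not contain one. Other work establishes hypercontractive inequalities on expanders with $\lambda$ exponentially small in the dimension~\cite{BHKL,GLL,Hop24}, and structure theorems for functions of low influence under weaker expansion~\cite{Hop26}. These results find a restriction on which the function is dense or biased, rather than describing the function up to error $O(\eps)$. We are not aware of an earlier FKN theorem for the top level of a high-dimensional expander, or of a Kindler--Safra theorem for any level.

\subsection{An optimal FKN theorem}

\begin{theorem}[FKN theorem]\label{thm:fkn}
There is an absolute constant $C$ for which the following holds. Let $X$ be a $d$-dimensional $\lambda$-expander with $\lambda<1/2$, and let $2\le k\le d$. If $F\colon X(k)\to\{0,1\}$ is $\eps$-close to degree~$1$, then there is a set $S$ of vertices such that $g=\sum_{v\in S}y_v$ or $g=1-\sum_{v\in S}y_v$ satisfies
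\[
\Pr[F\ne g]\le\frac{C(1+k\lambda)^2}{1-2\lambda}\,\eps .
\]
\end{theorem}

Since $1=\frac1{k+1}\sum_vy_v$, the function $g$ has the form promised in~\cite{DDFH}. That paper also shows that the Boolean functions of degree $1$ correspond to independent sets. For $\lambda\le1/(k+1)$ we obtain a robust version of this characterization.

\begin{corollary}\label{cor:char}
Let $X$ be a $d$-dimensional $\lambda$-expander, where $2\le k\le d$ and $\lambda\le1/(k+1)$. A function $F\colon X(k)\to\{0,1\}$ is $O(\eps)$-close to degree~$1$ if and only if $F$ or $1-F$ is $O(\eps)$-close to the indicator of meeting a set $S$ with $\Pr_{e\in X(1)}[e\subseteq S]=O(\eps/k^2)$. The losses in both directions are absolute constants.
\end{corollary}

Our results also apply to one-sided expanders, in which only the upper bound $\lambda$ on the eigenvalues is assumed. If the top faces of a link have $j$ vertices, then its eigenvalues are at least $-1/(j-1)$, as one sees by expanding $\E(\sum_{v\in s}\phi(v))^2\ge0$. Hence the $k$-skeleton of a one-sided expander is a $\max(\lambda,\frac1{d-k+1})$-expander, and Theorem~\ref{thm:fkn} applies to it for $\lambda<1/2$ and $2\le k\le d-2$.

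\subsection{A Kindler--Safra theorem}

A polynomial $g=\sum_{|u|\le r}b(u)y_u$ can be evaluated on faces of every size. We say that it is \emph{Boolean inside $s$} if $g(z)\in\{0,1\}$ for all $z\subseteq s$. In that case it is a Boolean function of degree $r$ on the cube $\{0,1\}^s$, and so it depends on at most $r2^{r-1}$ vertices of $s$~\cite{NS}. Polynomials which are Boolean inside most faces play the role of the sparse juntas of Dinur, Filmus and Harsha~\cite{DFH}.

\begin{theorem}[Kindler--Safra theorem]\label{thm:ks}
For every $r\ge1$ there is $C=C(r)$ for which the following holds. Let $X$ be a $d$-dimensional $\lambda$-expander with $\lambda\le1/C$, and let $C\le k\le d$. Suppose that $F\colon X(k)\to\{0,1\}$ is $\eps$-close to degree $r$, and put $\eps^*=C(1+k\lambda)^C\eps$. Then there is a polynomial $g=\sum_{|u|\le r}b(u)y_u$, with integer coefficients $|b(u)|\le2^r$, such that
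\[
\|F-g\|^2\le\eps^*\qquad\text{and}\qquad\Pr_{s\in X(k)}[g\text{ is not Boolean inside }s]\le\eps^* .
\]
\end{theorem}

The next theorem shows that both results lose only a constant factor exactly when $k\lambda$ is bounded (for $\lambda$ in their respective ranges and away from $1/2$).

\begin{theorem}[Tightness]\label{thm:tight}\leavevmode
\begin{enumerate}
\item For every $k\ge2$, some $k$-dimensional $\frac12$-expander carries a Boolean degree~$1$ function which is not of the form $\sum_{v\in S}y_v$ or $1-\sum_{v\in S}y_v$.
\item Let $r\ge1$ and $0<\lambda<1/2$, and let $k\lambda$ be large enough in terms of $r$. Some $k$-dimensional $\lambda$-expander carries a Boolean function $F$ which is $O_r((k\lambda)^{-2\lceil r/2\rceil})$-close to degree $r$, and such that every polynomial $g$ of degree $r$ satisfies
\[
\Pr_s[g(s)=F(s)\text{ and $g$ is Boolean inside }s]\le3/4 .
\]
\end{enumerate}
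\end{theorem}

A function $g$ as in Theorem~\ref{thm:fkn} is Boolean inside every face on which it agrees with $F$. The case $r=1$ therefore shows that the factor $(1+k\lambda)^2$ is optimal up to a constant. We do not claim that the factor $1/(1-2\lambda)$ is optimal. For $r\ge2$ we do not determine the best exponent of $1+k\lambda$, or the best thresholds for $k$ and $\lambda$.

\subsection{Proof ideas}

Instead of looking for slices above level $k$, we cut a few blocks of size about $\min(k,1/\lambda)$ out of a $k$-face. The blocks form an expander of constant dimension, a \emph{faces complex} in the terminology of~\cite{DD24}. On this complex we show that the coefficients of a nearly Boolean function lie near a finite set. For degree~$1$ we do so by extending the identity $f^2=f$, used in~\cite{DDFH} for $\eps=0$, to a family of identities with only linear growth. For higher degree we use elimination theory and a bootstrapping argument.

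A coefficient depends on only some of the blocks. We can therefore exchange vertices with an unused block without leaving the face, and this produces the missing cubes and slices. For higher degree we then remove one degree at a time, as in~\cite{KS,KK}, working with functions that take values in a finite set, as in the conference version of~\cite{DFH}.

\subsection*{Paper organization}

Section~\ref{sec:setup} fixes notation and recalls two facts about random walks. Section~\ref{sec:tri} treats degree~$1$ functions in dimension two. Theorem~\ref{thm:fkn} and Corollary~\ref{cor:char} are proved in Section~\ref{sec:fkn}, Theorem~\ref{thm:ks} in Section~\ref{sec:ks}, and Theorem~\ref{thm:tight} in Section~\ref{sec:tight}.

\section{Basic setup}\label{sec:setup}

Passing to the $k$-skeleton, we assume that $X$ is a $k$-dimensional $\lambda$-expander. Put
\[
n=k+1,\qquad L=1+n\lambda,\qquad X[j]=X(j-1),
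\]
so that $X[j]$ consists of the faces with $j$ vertices. The letter $s$ denotes a random top face, and $x_1,\dots,x_n$ are its vertices in uniformly random order. Expansion means that, conditioned on any values of $x_1,\dots,x_j$, the correlation between a function of $x_{j+1}$ and a function of $x_{j+2}$ is at most $\lambda$ in absolute value. Links of $X$ are also $\lambda$-expanders.

For $c\colon X[j]\to\R$ we write $\Sigma c=\sum_{t\in X[j]}c(t)y_t$. Every degree $r$ function on $X[n]$ equals $\Sigma c$ for some $c\colon X[r]\to\R$, because on $X[n]$ we have
\begin{equation}\label{eq:hom}
y_u=\binom{n-|u|}{r-|u|}^{-1}\sum_{t\in X[r],\ t\supseteq u}y_t .
\end{equation}
The Up operator $U$ averages a function on $X[j]$ over the subfaces of a face in $X[j+1]$. Its adjoint is the Down operator $D$, which is also an averaging operator. We write $A\lesssim B$ for $A=O(B)$, and $x_+=\max(x,0)$.

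The first fact concerns the swap walks of~\cite{AJT,DD19}; see also~\cite{GLL}. We include its short proof.

\begin{lemma}\label{lem:swap}
Let $I,J,T\subseteq[n]$ be disjoint. Conditioned on any value of $x_T$, the correlation between a function of $x_I$ and a function of $x_J$ is at most $\lambda\sqrt{|I||J|}$ in absolute value.
\end{lemma}
\begin{proof}
Let $\rho(i,j)=\rho(j,i)$ be the largest such correlation with $|I|=i$ and $|J|=j$, over all $T$ and $x_T$. Condition on $x_T$ and reveal $x_I$ one vertex at a time. Each increment of the Doob martingale of $\psi(x_J)$ has second moment at most $\rho(1,j)^2\Var\psi$. Hence $\rho(i,j)^2\le i\rho(1,j)^2\le ij\rho(1,1)^2\le ij\lambda^2$.
\end{proof}

\paragraph{Block complexes.} Given $M,m$ with $Mm\le n$, split $s$ uniformly at random as
\[
s=\tau\sqcup s_1\sqcup\dots\sqcup s_M,\qquad|s_1|=\dots=|s_M|=m.
\]
Conditioned on $\tau$, the set $\{s_1,\dots,s_M\}$ is a random top face of an $(M-1)$-dimensional complex $Y_\tau$, whose vertices are $m$-sets. By Lemma~\ref{lem:swap}, $Y_\tau$ is an $m\lambda$-expander.

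The second fact is a Poincar\'e inequality.

\begin{lemma}\label{lem:poincare}
Let $1\le\ell\le n$ with $\ell\lambda\le1$, and let $w\in X[\ell]$ be random. Every function $\Phi$ on the faces of $X$ satisfies
$\Var\Phi(w)\le3\E\sum_{v\in w}(\Phi(w)-\Phi(w\setminus v))^2$.
\end{lemma}
\begin{proof}
Alev and Lau~\cite[Theorem 1.5]{AL} show that the walk $UD$ on $X[\ell]$ has spectral gap at least $(1-\lambda)^{\ell-1}/\ell\ge1/(3\ell)$. Its Dirichlet form is $\E(\Phi(w)-\E[\Phi(w)\mid w\setminus v])^2$, where $v\in w$ is uniform. Replacing the conditional expectation by $\Phi(w\setminus v)$ can only increase this quantity.
\end{proof}

\section{Degree 1 functions on two-dimensional expanders}\label{sec:tri}

In this section and the next one, implied constants are absolute. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, let $\mathbf 1=(1,1,1)$, and define
\[
Z_0=\{0\}\cup\{\tfrac13\mathbf 1-e_i:i\le3\},\qquad Z_1=\{\tfrac13\mathbf 1\}\cup\{e_i:i\le3\},\qquad Z=Z_0\cup Z_1 .
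\]
The coordinates of each point of $Z_\beta$ sum to $\beta$.

\begin{proposition}\label{prop:tri}
Let $Y$ be a two-dimensional $\delta$-expander with $\delta<1/2$. Let $(A_1,A_2,A_3)$ be the values of a real function on the vertices of a random triangle of $Y$. Then
\[
\E\dist((A_1,A_2,A_3),Z)^2\lesssim\frac1{1-2\delta}\E\dist(A_1+A_2+A_3,\{0,1\})^2 .
\]
\end{proposition}

For a Lipschitz function $\phi\colon\R\to\R$, put $\phi^*(x)=\phi(1-x)-\phi(-x)$ and
\[
q_\phi(x,y)=\phi(x+y)-\tfrac12\bigl[\phi(-x)+\phi(-y)+(x+2y)\phi^*(x)+(y+2x)\phi^*(y)\bigr].
\]
If $\sigma=x+y+z$, then
\begin{equation}\label{eq:identity}
q_\phi(x,y)+q_\phi(x,z)+q_\phi(y,z)=\sum_{p=x,y,z}\bigl[\phi(\sigma-p)-\phi(-p)-\sigma\phi^*(p)\bigr].
\end{equation}
For fixed $p$, the summand is a $2\operatorname{Lip}(\phi)$-Lipschitz function of $\sigma$ which vanishes at $0$ and at $1$. So \eqref{eq:identity} is at most $6\operatorname{Lip}(\phi)\dist(\sigma,\{0,1\})$ in absolute value. We use the two functions $\phi_1(t)=|t|$ and $\phi_2(t)=\min(t^2,64)$.

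\begin{claim}\label{clm:pointwise}
For all real $x,y,z$,
\[
\dist((x,y,z),Z)\lesssim\dist(\sigma,\{0,1\})+\sum_{i=1,2}\bigl(|q_{\phi_i}(x,y)|+|q_{\phi_i}(x,z)|+|q_{\phi_i}(y,z)|\bigr).
\]
\end{claim}
\begin{proof}
Let $\mu=\max(|x|,|y|,|z|)$, and suppose first that $\mu>4$. The left side is $O(\mu)$. If $|\sigma|>\mu/2$ then $\dist(\sigma,\{0,1\})\ge\mu/4$. Otherwise, two coordinates have opposite signs and absolute values at least $\mu/4\ge1$. For $x\ge1$ and $y\le-1$ we have $\phi_1^*(x)=-1$ and $\phi_1^*(y)=1$, so that
\[
q_{\phi_1}(x,y)=|x+y|-|x|-|y|=-2\min(|x|,|y|).
\]
In both cases the right side is at least $\mu/4$.

On $[-4,4]^2$ we have $q_{\phi_2}=\frac32q$, where $q(x,y)=x^2+y^2+4xy-x-y$. By compactness, it suffices to show that the system $q(x,y)=q(x,z)=q(y,z)=0$ has solution set $Z$ and an invertible Jacobian at each solution. This is the system solved in~\cite[Theorem 7.2]{DDFH}, and we recall the computation. Subtracting two equations gives $(y-z)(4x+y+z-1)=0$, and similarly for the other pairs. If $x,y,z$ were distinct then $4x+y+z=x+4y+z$, a contradiction. So we may assume that $y=z$. Then either $y=0$ and $x\in\{0,1\}$, or $y=\frac13$ and $x\in\{\frac13,-\frac23\}$. The Jacobian determinant is $2$ at $0$ and $6$ at $e_1$. The other points of $Z$ are obtained from these by permutations and by the symmetry $q(\frac13-x,\frac13-y)=q(x,y)$.
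\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Fix $\phi\in\{\phi_1,\phi_2\}$ and let $q_{ij}=q_\phi(A_i,A_j)$. Condition on the first vertex. The eigenvalues of its link are at least $-\delta$, and so $\E q_{12}q_{13}\ge-\delta\E q_{12}^2$. Together with \eqref{eq:identity}, this gives
\[
3(1-2\delta)\E q_{12}^2\le\E(q_{12}+q_{13}+q_{23})^2\lesssim\E\dist(A_1+A_2+A_3,\{0,1\})^2 .
\]
Now square Claim~\ref{clm:pointwise} and take expectations.
\end{proof}

\section{FKN theorem on the top level}\label{sec:fkn}

\subsection{Proof of Theorem~\ref{thm:fkn}}

For a function $a$ on vertices, write $a(t)=\sum_{v\in t}a(v)$. By \eqref{eq:hom}, there is $a$ with $\E(F(s)-a(s))^2\le\eps$. Put
\[
\eps'=\frac{\eps}{1-2\lambda},\qquad m=\max\Bigl(1,\Bigl\lfloor\min\Bigl(\frac n3,\frac1{4\lambda}\Bigr)\Bigr\rfloor\Bigr).
\]
Then $3m\le n$, $n/m\lesssim L$ and $m\lambda\le\max(\lambda,\frac14)$. Split $s=\tau\sqcup s_1\sqcup s_2\sqcup s_3$ with blocks of size $m$, and let $A_i=a(s_i)+a(\tau)/3$. Applying Proposition~\ref{prop:tri} to each $Y_\tau$ gives $\E\dist(A,Z)^2\lesssim\eps'$, where $A=(A_1,A_2,A_3)$. If a nearest point of $Z$ lies outside $Z_{F(s)}$, then $\dist(A,Z)+|F(s)-a(s)|\gtrsim1$. Since $Z$ is bounded, it follows that
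\begin{equation}\label{eq:blocks}
\E\dist(A,Z_{F(s)})^2\lesssim\eps' .
\end{equation}

We first round the coefficients. The gain of a factor $m$ in the next claim is essential.

\begin{claim}\label{clm:round}
We can write $a(v)=\theta+b(v)+e(v)$, where $\theta\in\R$, the function $b$ is integer-valued, $\E_ve(v)=0$, and $\E_ve(v)^2\lesssim\eps'/m$.
\end{claim}
\begin{proof}
Write $\langle x\rangle=\dist(x,\mathbb Z)$. By \eqref{eq:blocks}, the variable $W=a(s_1)-a(s_2)$ satisfies $\E\dist(W,\{0,\pm1\})^2\lesssim\eps'$. Match $s_1$ with $s_3$ at random, and condition on $\tau$, on $s_2$, and on the $m$ unordered pairs. Then $W=W_0+\frac12\sum_j\xi_j\delta_j$, where $W_0$ is fixed, the $\xi_j$ are independent signs, and $\delta_j$ is the difference between the values of $a$ on the $j$th pair. Let $\eta$ be the conditional mean of $\dist(W,\{0,\pm1\})^2$. We have
\[
\exp\Bigl(-\sum_j\langle\delta_j\rangle^2\Bigr)\ge\prod_j|\cos\pi\delta_j|=\bigl|\E_\xi\exp(2\pi iW)\bigr|\ge1-20\eta .
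\]
If $\eta\le1/40$ then $\sum_j\langle\delta_j\rangle^2\le40\eta$. Otherwise $\sum_j\langle\delta_j\rangle^2\le4\Var_\xi W\le8(1+\eta)\lesssim\eta$. Each pair is a random edge, and so $\E\langle a(x_1)-a(x_2)\rangle^2\lesssim\eps'/m$.

Now $\langle a(u)-a(v)\rangle$ is comparable to $|\exp(2\pi ia(u))-\exp(2\pi ia(v))|$, and the $1$-skeleton of $X$ has spectral gap at least $1/2$. Hence the same bound holds for two independent vertices. Fixing one of them, we find $\theta_0$ with $\E_v\langle a(v)-\theta_0\rangle^2\lesssim\eps'/m$. Let $b(v)$ be a nearest integer to $a(v)-\theta_0$, and let $\theta=\E_v[a(v)-b(v)]$.
\end{proof}

For a random $t\in X[j]$, expansion gives $\E e(t)^2\le j(1+j\lambda)\E_ve(v)^2$. Thus
\begin{equation}\label{eq:errors}
\E e(s_i)^2\lesssim\eps',\qquad\E e(s)^2\lesssim L^2\eps' .
\end{equation}
The integer $F(s)-b(s)$ differs from $n\theta$ by $e(s)+F(s)-a(s)$. So if $\nu$ is a nearest integer to $n\theta$, then
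\begin{equation}\label{eq:nu}
\Pr[F(s)\ne\nu+b(s)]\lesssim L^2\eps' .
\end{equation}

It remains to understand $b$. For $\beta\in\{0,1\}$, call an integer vector \emph{$\beta$-admissible} if it is constant, or is obtained from a constant vector by adding $2\beta-1$ to one entry.

\begin{claim}\label{clm:adm}
With probability $1-O(L^2\eps')$, the vector $(b(v))_{v\in s}$ is $F(s)$-admissible.
\end{claim}
\begin{proof}
Let $B=(b(s_1),b(s_2),b(s_3))$. If $\dist(A,Z_{F(s)})$ and all $|e(s_i)|$ are below $1/10$, then the integers $B_i-B_j$ equal the corresponding differences for a point of $Z_{F(s)}$, and so $B$ is $F(s)$-admissible. By \eqref{eq:blocks} and \eqref{eq:errors}, this has probability $1-O(\eps')$. It therefore suffices to fix $s$ such that $(b(v))_{v\in s}$ is inadmissible, and to show that $B$ is inadmissible with probability at least $m^2/n^2$. Negating $b$ if necessary, we assume that $F(s)=1$.

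There are $u,v\in s$ such that $(b(u),b(v),b(w))$ is inadmissible for at least half of the other vertices $w\in s$. This is clear if two values of $b$ on $s$ differ by at least $2$. Otherwise $s$ has $p\ge2$ vertices with a high value and $n-p\ge1$ vertices with a low value. Choosing two high vertices leaves $n-p$ suitable $w$, and choosing one of each kind leaves $p-1$. One of these numbers is at least $(n-1)/2$.

With probability at least $6m^2/n^2$, the vertices $u,v$ lie in two different blocks. In that case let $w$ be a random vertex of the third block. It is uniform in $s\setminus\{u,v\}$, so the triple $(b(u),b(v),b(w))$ is inadmissible with probability at least $1/2$. Given $w$ and the positions of all other vertices, the six ways of placing $u,v,w$ in distinct blocks are equally likely.

Let $\omega=\exp(2\pi i/3)$ and $\zeta(B)=B_1+\omega B_2+\omega^2B_3$. An integer triple is $1$-admissible exactly when its image under $\zeta$ lies in $\{0,1,\omega,\omega^2\}$. The three cyclic shifts of a placement give the values $\zeta(B)=\zeta_0+\omega^j\zeta_1$, where $\zeta_1\notin\{0,1,\omega,\omega^2\}$ comes from the inadmissible triple. These values form an equilateral triangle. The only such triangle in $\{0,1,\omega,\omega^2\}$ is $\{1,\omega,\omega^2\}$, and it would force $\zeta_1\in\{1,\omega,\omega^2\}$. So at least a third of the placements make $B$ inadmissible, as required.
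\end{proof}

Call $s$ \emph{good} if $F(s)=\nu+b(s)$ and $(b(v))_{v\in s}$ is $F(s)$-admissible. By \eqref{eq:nu} and Claim~\ref{clm:adm}, all but an $O(L^2\eps')$ fraction of the faces are good, and we may assume that some face is good. On a good face, $b$ equals an integer $\kappa$ except at $\iota\in\{0,1\}$ vertices, and
\[
F(s)=\nu+n\kappa+\iota\,(2F(s)-1).
\]
Thus $\nu+n\kappa$ equals $F(s)$ if $\iota=0$, and $1-F(s)$ if $\iota=1$. At most one integer $\kappa$ satisfies $\nu+n\kappa\in\{0,1\}$, so $\kappa$ is the same for all good faces. Let $S=\{v:b(v)\ne\kappa\}$, so that $\iota=|s\cap S|$. If $\nu+n\kappa=0$ then $F(s)=|s\cap S|$ on all good faces, and otherwise $F(s)=1-|s\cap S|$ on all good faces. This proves Theorem~\ref{thm:fkn}.\qed

\subsection{Proof of Corollary~\ref{cor:char}}

For a set $S$ of vertices let $N=|s\cap S|$ and $\Phi=(N-1)_+$. Then $N-\Phi$ is the indicator of meeting $S$, and
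\[
\Phi^2\le N(N-1)\le2\Phi^2,\qquad\E N(N-1)=n(n-1)\Pr_{e\in X(1)}[e\subseteq S].
\]
Since $N$ has degree~$1$, the ``if'' direction follows.

Conversely, take $S$ from Theorem~\ref{thm:fkn}, so that $p=\Pr[N\ge2]\lesssim\eps$. If $p>1/2$ then $\eps\gtrsim1$, and we can use the empty set instead. Otherwise $(\E\Phi)^2\le p\E\Phi^2\le\frac12\E\Phi^2$, and Lemma~\ref{lem:poincare} gives
\[
\E\Phi^2\le2\Var\Phi\le6\E[N1_{N\ge2}]\le12\E\Phi\le12\sqrt{p\E\Phi^2}.
\]
Hence $\E N(N-1)\le288p\lesssim\eps$.\qed

\section{Kindler--Safra theorem on high-dimensional expanders}\label{sec:ks}

Throughout this section $A\subset\R$ is a finite set, which we enlarge if necessary so that $|A|\ge2$. Implied constants, and all finite sets of values that we construct, depend only on $r$ and $A$.

\subsection{Coefficients in bounded dimension}

We need a substitute for Proposition~\ref{prop:tri}. The first step is to invert $\Sigma$ approximately, by an operator which preserves boundedness.

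\begin{lemma}\label{lem:inverse}
Let $Y$ be an $(M-1)$-dimensional $\delta$-expander, and let $j\le M$. There is a linear operator $R$, whose $L_2$ and $L_\infty$ operator norms are $O_M(1)$, such that $\|R\Sigma\Gamma-\Gamma\|\le O_M(\delta)\|\Gamma\|$ for all $\Gamma\colon Y[j]\to\R$. Here $\Sigma\Gamma$ is viewed on $Y[M]$. In particular, if $\delta$ is small enough in terms of $M$, then $\|\Gamma\|\le O_M(1)\|\Sigma\Gamma\|$.
\end{lemma}
\begin{proof}
By~\cite[Theorem 5.5]{DDFH}, we have $\|DU-\frac1{i+1}I-\frac i{i+1}UD\|\le\delta$ on $Y[i]$ for $1\le i<M$. The operator $UD$ on $Y[i]$ has the same nonzero eigenvalues as $DU$ on $Y[i-1]$. By induction, the spectrum of $DU$ on $Y[i]$ is within $O_M(\delta)$ of the set $\{\frac1{i+1},\frac2{i+1},\dots,1\}$. Let $p_i$ be the polynomial interpolating $1/x$ on this set, and let $R_i=p_i(DU)D$. Then $\|R_iU-I\|=O_M(\delta)$ on $Y[i]$. Both norms of $R_i$ are $O_M(1)$, since $U$ and $D$ are averaging operators. As $\Sigma=\binom MjU^{M-j}$, we can take $R=\binom Mj^{-1}R_j\cdots R_{M-1}$.
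\end{proof}

\begin{proposition}\label{prop:quant}
For every $r\ge1$ and $A$ there are $M>r$, $0<\delta\le1/2$ and a finite set $A_1$ with the following property. If $Y$ is an $(M-1)$-dimensional $\delta$-expander and $\Gamma\colon Y[r]\to\R$, then
$\|\dist(\Gamma,A_1)\|\lesssim\|\dist(\Sigma\Gamma,A)\|$.
\end{proposition}
\begin{proof}
\emph{The equations.} Let $q=r|A|$. For a function $\Gamma$ on $r$-sets and a scalar $\xi$, use $y_v^2=y_v$ to expand
\[
\prod_{\alpha\in A}(\Sigma\Gamma-\alpha\xi)=\sum_{|W|\le q}\gamma_W(\Gamma,\xi)\,y_W .
\]
For a $q$-set $T$ define
\[
Q_T^M(\Gamma,\xi)=\sum_{W\subseteq T}\gamma_W(\Gamma,\xi)\binom M{|W|}\Big/\binom q{|W|}.
\]
This is a polynomial in $M$, in $\xi$, and in the values of $\Gamma$ on subsets of $T$. It is homogeneous of degree $|A|$ in $(\Gamma,\xi)$. For every set $s$ of size $M\ge q$ we have
\begin{equation}\label{eq:Q}
\prod_{\alpha\in A}(\Sigma\Gamma(s)-\alpha\xi)=\E_{T\subseteq s}Q^M_T(\Gamma,\xi).
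\end{equation}

\emph{Choosing $M$.} We first work on the ground set $[2q]$ and over $\mathbb C$. Write $Q^M=(Q_T^M)_{T\subseteq[2q]}$. Call $M\in\mathbb C$ \emph{degenerate} if there are $(\Gamma,\xi)\ne0$ and $\Delta\ne0$ such that $Q^M(\Gamma,\xi)=0$ and the derivative of $Q^M(\cdot,\xi)$ at $\Gamma$ in direction $\Delta$ vanishes. These equations are homogeneous in $(\Gamma,\xi)$ and in $\Delta$. By the main theorem of elimination theory, projection along a product of projective spaces preserves Zariski closed sets. So the set of degenerate $M$ is either finite or all of $\mathbb C$.

The value $M=q$ is not degenerate. Indeed, $Q^q_T=\prod_\alpha(\Sigma\Gamma(T)-\alpha\xi)$, and the map $\Sigma$ from functions on $\binom{[2q]}r$ to functions on $\binom{[2q]}q$ is injective~\cite{Got}. If $\xi=0$, then $Q^q=0$ forces $\Sigma\Gamma=0$, and so $\Gamma=0$. If $\xi\ne0$, then the roots $\alpha\xi$ are simple, so the vanishing of the derivative forces $\Sigma\Delta=0$, and so $\Delta=0$. We can therefore fix an integer $M\ge2q$ which is not degenerate.

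For this $M$ there is no $\Gamma\ne0$ with $Q^M(\Gamma,0)=0$, since by homogeneity we could take $\Delta=\Gamma$. Hence $|Q^M(\Gamma,1)|\gtrsim|\Gamma|^{|A|}$ for all large $\Gamma$, in Euclidean norms. The real zeros of $Q^M(\cdot,1)$ thus form a compact set. The Jacobian is injective at each zero, so there are finitely many. Let $A_1$ consist of $0$, $1$ and all entries of these zeros. Arguing separately near the zeros, near infinity, and on the remaining compact region, we obtain
\begin{equation}\label{eq:loj}
\dist(\Gamma(t),A_1)\lesssim|Q^M(\Gamma,1)|\qquad\text{for all real $\Gamma$ and all }t\in\tbinom{[2q]}r .
\end{equation}

\emph{Bootstrapping.} Now let $\Gamma\colon Y[r]\to\R$. The implied constants below do not depend on $\delta$, provided that it is small enough for Lemma~\ref{lem:inverse}. Let $\Gamma_0$ be the rounding of $\Gamma$ to $A_1$, and let $G$ be the rounding of $\Sigma\Gamma$ to $A$. Put $\Gamma_1=\Gamma-\Gamma_0$ and $\eta=\|\Sigma\Gamma-G\|+\delta\|\Gamma_1\|$. The function
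\[
\Gamma^*=\Gamma_0+R(G-\Sigma\Gamma_0)
\]
satisfies $\|\Gamma^*\|_\infty\lesssim1$. Moreover $\Gamma-\Gamma^*=(\Gamma_1-R\Sigma\Gamma_1)+R(\Sigma\Gamma-G)$, and so $\|\Gamma-\Gamma^*\|\lesssim\eta$.

Thus $\Sigma\Gamma^*$ is bounded and $\|\Sigma\Gamma^*-G\|\lesssim\eta$, which implies that $\|\prod_\alpha(\Sigma\Gamma^*-\alpha)\|\lesssim\eta$. By \eqref{eq:Q} and the last part of Lemma~\ref{lem:inverse}, the function $T\mapsto Q^M_T(\Gamma^*,1)$ on $Y[q]$ has norm $O(\eta)$. Applying \eqref{eq:loj} inside a random face of $Y[2q]$ gives $\|\dist(\Gamma^*,A_1)\|\lesssim\eta$. Therefore
\[
\|\Gamma_1\|=\|\dist(\Gamma,A_1)\|\lesssim\|\Sigma\Gamma-G\|+\delta\|\Gamma_1\| .
\]
For a small enough constant $\delta$, the last term is absorbed by the left side.
\end{proof}

\subsection{Three auxiliary lemmas}

We use two known facts about the slice $\binom{[2m]}m$, for $m$ large in terms of $j$. First, a Boolean function which is $\eps$-close to degree $j$ is $O_j(\eps)$-close to a Boolean function of $O_j(1)$ coordinates, by Keller and Klein~\cite{KK} together with Filmus and Ihringer~\cite{FI}. Second, by hypercontractivity, every $P$ of degree $j$ satisfies $\|P\|_p\le O_{j,p}(1)\|P\|_1$ for all $p<\infty$~\cite{LY,FKMW}. They imply the following $A$-valued statement; compare the conference version of~\cite{DFH}.

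\begin{lemma}\label{lem:slice}
Let $m$ be large enough, and let $P$ have degree $r$ on $\binom{[2m]}m$. Then $\|P-J\|\lesssim\|\dist(P,A)\|$ for some multilinear polynomial $J$ of degree at most $r$ which has $O(1)$ variables and coefficients in a fixed finite set.
\end{lemma}
\begin{proof}
Let $\eta=\|\dist(P,A)\|$. If $\eta\gtrsim1$ we take $J=0$, so assume that $\eta$ is below a small constant. Then all moments of $P$ are bounded. Let $\pi(x)=\prod_{\alpha\in A}(x-\alpha)$. Since $|\pi(P)|\lesssim\dist(P,A)(1+|P|)^{|A|-1}$, we have $\|\pi(P)\|\lesssim\|\pi(P)\|_1\lesssim\eta$.

The Lagrange polynomials $\ell_\alpha$ of $A$ satisfy $\dist(\ell_\alpha(x),\{0,1\})\lesssim|\pi(x)|$ on $\R$. Hence $\|\ell_\alpha(P)-G_\alpha\|\lesssim\eta$ for Boolean functions $G_\alpha$ of $O(1)$ coordinates. Let $J$ be the multilinear polynomial representing $\sum_\alpha\alpha G_\alpha$ in these coordinates. Since $P=\sum_\alpha\alpha\ell_\alpha(P)$, we have $\|P-J\|\lesssim\eta$.

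Suppose that a largest monomial $y_u$ of $J$ has $|u|>r$. Pair the elements of $u$ with coordinates not appearing in $J$. With probability $\Omega(1)$, a random point contains exactly one element of each pair. The alternating sum of $P-J$ over the $2^{|u|}$ points obtained by swapping within pairs is then the coefficient of $y_u$, up to sign. This gives $\|P-J\|\gtrsim1$, which is impossible for small $\eta$.
\end{proof}

The next operator detects the top degree. For $c\colon X[r]\to\R$ and distinct vertices $v_1^0,v_1^1,\dots,v_r^0,v_r^1$ forming a face, let
\[
\nabla c=\sum_{\iota\in\{0,1\}^r}(-1)^{\iota_1+\dots+\iota_r}c(\{v_1^{\iota_1},\dots,v_r^{\iota_r}\}).
\]
For a face $z$, let $|c|_z^2$ be the average of $(\nabla c)^2$ over all such tuples in $z$. Then $|\cdot|_z$ is a seminorm, and $\E_z|c|_z^2=\|\nabla c\|^2$ for a random face $z$ of any fixed size which is at least $2r$.

\begin{lemma}\label{lem:harm}
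Suppose that $2r\le\ell\le n$, $\ell\lambda\le1$ and $r2^r\lambda\le1/2$. For every $c\colon X[r]\to\R$ there is a function $f'$ of degree $r-1$ on $X[n]$ with $\|\Sigma c-f'\|^2\lesssim(n/\ell)^{2r}\ell^r\|\nabla c\|^2$.
\end{lemma}
\begin{proof}
As in~\cite{DDFH}, write $c=h+Uc'$ with $Dh=0$. Take $f'=\Sigma Uc'$, and note that $\nabla c=\nabla h$. Let $t=\{v_1^0,\dots,v_r^0\}$, and let $t'\ne t$ be another set appearing in $\nabla h$. Given their common vertices, $h(t)$ and $h(t')$ have mean zero. So Lemma~\ref{lem:swap} gives $|\E h(t)h(t')|\le r\lambda\|h\|^2$. It follows that $\E[h(t)\nabla h]\ge\frac12\|h\|^2$, and so $\|h\|\le2\|\nabla c\|$.

For a random $w\in X[\ell]$ we claim that $\E(\Sigma h(w))^2\le(3\ell)^r\|h\|^2$. For $r=0$ this holds with no condition on $h$. For $r\ge1$, the mean of $\Sigma h(w)$ is zero, and $\Sigma h(w)-\Sigma h(w\setminus v)=\Sigma h_v(w\setminus v)$, where $h_v=h(\cdot\cup v)$. If $r\ge2$ then $Dh_v=0$ in the link of $v$. The claim follows from Lemma~\ref{lem:poincare} by induction. Finally, $\Sigma h(s)=\binom nr\binom\ell r^{-1}\E_{w\subseteq s}\Sigma h(w)$, and we apply Jensen's inequality.
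\end{proof}

The last lemma upgrades a first moment bound to a second moment bound. For a family $H$ of faces, let $N_H(w)$ be the number of members of $H$ contained in $w$.

\begin{lemma}\label{lem:prune}
Let $r\le\ell\le n$ with $\ell\lambda\le1$, let $w\in X[\ell]$ be random, and let $K\ge1$ be an integer. Let $H_0\subseteq X[r]$ and $\beta=\E(N_{H_0}(w)-K)_+$. There is $H\subseteq H_0$ such that $\E N_{H_0\setminus H}(w)$ and $\E(N_H(w)-K)_+^2$ are both $O_{r,K}(\beta)$.
\end{lemma}
\begin{proof}
For any family of $r$-sets, write $N$ for the number of members inside $w$, and $N^u$ for the number of those which contain $u$. Then
\begin{equation}\label{eq:share}
(N^u-K)_+\le\frac{N^u}N(N-K)_+,\qquad\sum_{u\subseteq w}N^u=2^rN,\qquad\sum_{v\in w}N^v=rN,
\end{equation}
where $0/0=0$. Call a face $u$, possibly empty, \emph{heavy} if $\E[N^u\mid u\subseteq w]>2K$ for the family $H_0$. For heavy $u$ we have $\E[N^u\mid u\subseteq w]\le2\E[(N^u-K)_+\mid u\subseteq w]$. Obtain $H$ by deleting every member which contains a heavy face. By \eqref{eq:share}, $\E N_{H_0\setminus H}(w)\le2^{r+1}\beta$.

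The family $H$ satisfies $\E[N^u\mid u\subseteq w]\le2K$ for all $u$. We show by induction on $r$ that for every such family, $\Phi=(N-K)_+$ satisfies $\E\Phi^2=O_{r,K}(\E\Phi)$. This suffices, as $\E\Phi\le\beta$ for $H$. When $r=0$ we have $\Phi=0$. In general $(\E\Phi)^2\le2K\E\Phi$, and Lemma~\ref{lem:poincare} gives
\[
\tfrac13\Var\Phi\le\E\Bigl[1_{N>K}\sum_{v\in w}(N^v)^2\Bigr]\le2Kr\E[N1_{N>K}]+\E\sum_{v\in w}(N^v-K)_+^2 .
\]
The first term is at most $2Kr(K+1)\E\Phi$. By induction in the link of each vertex $v$, the second term is $O_{r,K}(\E\sum_{v\in w}(N^v-K)_+)$, which is $O_{r,K}(\E\Phi)$ by \eqref{eq:share}.
\end{proof}

\subsection{Removing one degree at a time}

\begin{proposition}\label{prop:peel}
Let $r\ge0$, and let $n$ and $1/\lambda$ be large enough in terms of $r$ and $A$. Suppose that $f$ has degree $r$ on $X[n]$ and $\E\dist(f,A)^2\le\eps$. Then there is $g=\sum_{|u|\le r}b(u)y_u$, with coefficients in a fixed finite set, such that
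\[
\|f-g\|^2\lesssim L^{O(1)}\eps\qquad\text{and}\qquad\E(N(s)-K)_+^2\lesssim L^{O(1)}\eps .
\]
Here $K=O(1)$ is a positive integer, and $N(s)$ counts the sets $u\subseteq s$ with $b(u)\ne0$.
\end{proposition}

The proof is by induction on $r$. For $r=0$ we round the constant $f$ to $A$. Let $r\ge1$, and write $f=\Sigma c$ with $c\colon X[r]\to\R$. Take $M,\delta,A_1$ from Proposition~\ref{prop:quant}, and let $m=\lfloor\min(n/M,\delta/\lambda)\rfloor$. Then $n/m\lesssim L$ and $2m\lambda\le1$, and we may assume that $m$ exceeds any given constant.

Call a function on the $r$-subsets of a face \emph{simple} if its values lie in a finite set $B\ni0$, and all sets in its support lie within a common set of at most $K_0$ vertices. The constants $B$ and $K_0\ge1$ are chosen in the next claim. For a face $z$ with $|z|\ge2r$, let $b_z$ be a simple function on $\binom zr$ which minimizes $|c-b_z|_z$.

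\begin{claim}\label{clm:local}
For suitable $B$ and $K_0$, a random $w\in X[2m]$ satisfies $\E|c-b_w|_w^2\lesssim\eps/m^r$.
\end{claim}
\begin{proof}
Split $s=\tau\sqcup s_1\sqcup\dots\sqcup s_M$, and define $\Gamma_\tau$ on $Y_\tau[r]$ by
\[
\Gamma_\tau(s_1,\dots,s_r)=\sum_{t\subseteq\tau\cup s_1\cup\dots\cup s_r}c(t)\binom{M-i(t)}{r-i(t)}^{-1},
\]
where $i(t)$ is the number of blocks which meet $t$. Then $\Sigma\Gamma_\tau=f(s)$. Proposition~\ref{prop:quant} gives $\E\dist(\Gamma_\tau(s_1,\dots,s_r),A_1)^2\lesssim\eps$.

Condition on $\tau$, on $s_2,\dots,s_r$, and on $w=s_1\cup s_{r+1}$. Then $s_1$ is uniform in the slice $\binom wm$. As a function of $s_1$, the quantity $P=\binom{M-1}{r-1}\Gamma_\tau$ is a polynomial of degree at most $r$, whose coefficient at an $r$-set $t\subseteq w$ is $c(t)$. Apply Lemma~\ref{lem:slice} with the set $\binom{M-1}{r-1}A_1$. This gives polynomials $J$ for which $\|P-J\|^2$ is $O(\eps)$ on average over the conditioning. We choose $B,K_0$ so that the degree $r$ coefficients of $J$ always form a simple function $b'$.

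Choose a random perfect matching of $w$, and restrict $P-J$ to the cube of sets containing one vertex from each pair. A random point of this random cube is uniform in the slice. The Fourier coefficient at a set of $r$ pairs is $\pm2^{-r}\nabla(c-b')$. Parseval's identity therefore gives $\binom mr4^{-r}|c-b'|_w^2\le\|P-J\|^2$. The claim follows, since $|c-b_w|_w\le|c-b'|_w$.
\end{proof}

The error in Claim~\ref{clm:local} is small enough for a union bound over all $r$-subsets of $w$. For this reason plurality decoding suffices for the gluing.

\begin{claim}\label{clm:global}
There is $b\colon X[r]\to B$ such that $\Pr[b(t)\ne b_w(t)]\lesssim\eps/m^r$, where $w\in X[2m]$ and $t\in\binom wr$ are random.
\end{claim}
\begin{proof}
Let $j=2K_0+2r$. Distinct simple functions $b',b''$ on a face $z$ of size $j$ satisfy $|b'-b''|_z\gtrsim1$. Indeed, take $t$ with $b'(t)\ne b''(t)$, and pair its vertices with $r$ vertices which appear in neither support. On this tuple, $\nabla(b'-b'')=b'(t)-b''(t)$.

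So if $z\subseteq w$ has size $j$ and $b_z$ is not the restriction of $b_w$, then $1\lesssim|b_z-b_w|_z\le2|c-b_w|_z$. By Claim~\ref{clm:local}, this happens with probability $O(\eps/m^r)$. Choose random $z,z'\subseteq w$ of size $j$ whose intersection $t$ has size $r$. Then $\Pr[b_z(t)\ne b_{z'}(t)]\lesssim\eps/m^r$.

Given $t$, let $p_\alpha=\Pr[b_z(t)=\alpha\mid t]$, and let $b(t)$ maximize $p_\alpha$. We may assume that $j\lambda\le1/2$. Lemma~\ref{lem:swap} then gives
\[
\Pr[b_z(t)\ne b_{z'}(t)\mid t]\ge\tfrac12\sum_\alpha p_\alpha(1-p_\alpha)\ge\tfrac12\Pr[b_z(t)\ne b(t)\mid t].
\]
Hence $b(t)=b_z(t)=b_w(t)$ except with probability $O(\eps/m^r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peel}]
By Claim~\ref{clm:global}, the expected number of $t\subseteq w$ with $b(t)\ne b_w(t)$ is $O(\eps)$. The support of $b_w$ has at most $K_1=K_0^r$ members. So the support $H_0$ of $b$ satisfies $\E(N_{H_0}(w)-K_1)_+\lesssim\eps$. Apply Lemma~\ref{lem:prune} with $\ell=2m$, and set $b$ to zero outside the resulting family $H$. The conclusion of Claim~\ref{clm:global} remains valid, and now
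\[
\E\bigl[N_H(w)^21_{N_H(w)>K_1}\bigr]\lesssim\eps .
\]
Suppose that $N_H(s)>K_1$, and fix $K_1+1$ members of $H$ inside $s$. For any two members $t,t'\subseteq s$, a random $w\subseteq s$ contains $t$, $t'$ and the fixed members with probability at least $(m/n)^{(K_1+3)r}$. Summing over $t,t'$ gives
\begin{equation}\label{eq:tail}
\E\bigl[N_H(s)^21_{N_H(s)>K_1}\bigr]\lesssim L^{O(1)}\eps .
\end{equation}
Thus $\E\dist(\Sigma b,A')^2\lesssim L^{O(1)}\eps$, where $A'$ is the finite set of sums of $K_1$ elements of $B$.

Since $B$ is finite, Claims~\ref{clm:local} and~\ref{clm:global} give $\|\nabla(c-b)\|^2\lesssim\eps/m^r$. By Lemma~\ref{lem:harm} with $\ell=2m$, there is $f'$ of degree $r-1$ such that $\|f-\Sigma b-f'\|^2\lesssim L^{2r}\eps$. It follows that $\E\dist(f',A-A')^2\lesssim L^{O(1)}\eps$, where $A-A'$ is the set of differences. The induction hypothesis, applied to $f'$ and $A-A'$, gives a polynomial $g'$ and a constant $K'$. Take $g=\Sigma b+g'$ and $K=K_1+K'$. The bound on $\|f-g\|$ follows from the triangle inequality, and the bound on $N$ from \eqref{eq:tail}.
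\end{proof}

\subsection{Proof of Theorem~\ref{thm:ks}}

Apply Proposition~\ref{prop:peel} with $A=\{0,1\}$ to a degree $r$ function which is $\eps$-close to $F$. We obtain $g$ such that $\|F-g\|^2$ and $\E(N(s)-K)_+^2$ are at most some $\eps'\lesssim L^{O(1)}\eps$. It remains to show that $g$ is Boolean inside most faces, and to make its coefficients integral.

Let $M=rK+2r$, let $\delta$ be small enough for the last part of Lemma~\ref{lem:inverse}, and let $m=\lfloor\min(n/M,\delta/\lambda)\rfloor$. We may assume that $m\ge2rK$. Split $s=\tau\sqcup s_1\sqcup\dots\sqcup s_M$, and write $s_I=\tau\cup\bigcup_{i\in I}s_i$ for $I\subseteq[M]$. Define $\gamma_W$ by
\[
g(s_I)^2-g(s_I)=\sum_{W\subseteq I}\gamma_W\qquad(I\subseteq[M]).
\]
Then $\gamma_W=0$ for $|W|>2r$. For $|T|=2r$, put
\[
Q_T=1_{N(s_T)\le K}\sum_{W\subseteq T}\gamma_W\binom{M-|W|}{2r-|W|}^{-1}.
\]
This defines a function on $Y_\tau[2r]$ with values in a fixed finite set. The sum $\sum_TQ_T$ is always bounded. When $N(s)\le K$, it equals $g(s)^2-g(s)=O(|F(s)-g(s)|)$. Hence $\E(\sum_TQ_T)^2\lesssim\eps'$, and Lemma~\ref{lem:inverse} gives $\E Q_T^2\lesssim\eps'$. So with probability $1-O(\eps')$, we have $N(s)\le K$ and $Q_T=0$ for all $T$.

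Let $V(s)$ be the union of the sets $u\subseteq s$ with $b(u)\ne0$. Inside $s$, the polynomial $g$ depends only on $V(s)$. On the event just described, at most $rK$ blocks meet $V(s)$, and $\gamma_W=0$ if $W$ includes any other block. Suppose that some $\gamma_W$ is nonzero, and take $W$ minimal. Padding $W$ with blocks disjoint from $V(s)$ produces a set $T$ with $Q_T\ne0$, a contradiction. So all $\gamma_W$ vanish. In particular,
\[
\Pr[g(\tau\cup s_1)\notin\{0,1\}]\lesssim\eps' .
\]
Now suppose that $N(s)\le K$ and that $g(z)\notin\{0,1\}$ for some $z\subseteq V(s)$. With probability at least $(m/2n)^{rK}$ we have $z\subseteq s_1$ and $V(s)\setminus z\subseteq s_2$, and then $g(\tau\cup s_1)=g(z)$. Hence the event $\mathcal B$ that $g$ is not Boolean inside $s$ has probability $O(L^{rK}\eps')$.

Finally, delete from $g$ every monomial $y_u$ such that $g$ is not Boolean inside $u$. By M\"obius inversion, the remaining coefficients are integers of absolute value at most $2^r$. Nothing changes inside a face $s\notin\mathcal B$. The squared norm of the change is $O(\E[N(s)^21_{\mathcal B}])=O(\Pr[\mathcal B]+\eps')$. This proves Theorem~\ref{thm:ks}.\qed

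\section{Tightness of the bounds}\label{sec:tight}

\subsection{The threshold $1/2$}

Let $X$ consist of all proper subsets of a set of size $k+2$. The graphs of its links are complete graphs on at least three vertices, so $X$ is a $\frac12$-expander. The functions $1-y_v$ are the indicators of the top faces, so every function on $X(k)$ has degree~$1$. On the other hand, $\sum_{v\in S}y_v$ is Boolean only if $|S|\le1$, and then it is constant on all but at most one face. The indicator of two of the $k+2\ge4$ top faces therefore proves the first item of Theorem~\ref{thm:tight}.

\subsection{The dependence on $k\lambda$}

For the second item we construct an expander on which a degree~$1$ function concentrates around two separated values. Implied constants depend only on $r$. Put
\[
K=r2^r,\qquad\theta=\frac{\sqrt\lambda}{8K},\qquad t_\pm=\frac n2\pm\frac{\theta n}{10},\qquad w_\pm(t)=\frac1{\cosh(\theta(t-t_\pm))},\qquad w=w_++w_- .
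\]
By assumption, $\theta^2n$ is large. The vertex set is $\{0,1\}\times[\Lambda]$, where $\Lambda\ge n+1/\lambda$. A random top face is $\{(\xi_i,l_i):i\le n\}$. Here the labels $l_i$ are uniformly random and distinct, and independently $\xi\in\{0,1\}^n$ has probability proportional to $w(t)$, where $t=\sum_i\xi_i$. Note that $t$ is a degree~$1$ function, and that $w(t)=w(n-t)$.

\begin{claim}
This complex is a $\lambda$-expander.
\end{claim}
\begin{proof}
Consider a face with $j\le n-2$ vertices, $t_0$ of which have bit $1$. The walk on its link is the tensor product of the walk on a complete graph with $\Lambda-j$ vertices and a two-state chain. The nontrivial eigenvalues of the first factor are at most $\lambda$ in absolute value. In the second factor, a pair of bits with sum $x$ has weight $W(x)=W_+(x)+W_-(x)$, where $W_\pm(x)=\sum_i\binom{n-j-2}iw_\pm(t_0+i+x)$. Its nontrivial eigenvalue has absolute value
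\begin{equation}\label{eq:eig}
\frac{|W(0)W(2)-W(1)^2|}{(W(0)+W(1))(W(1)+W(2))}\le\frac{|W(0)W(2)-W(1)^2|}{W(0)W(2)+W(1)^2}.
\end{equation}
Since $(\log\cosh)''\le1$, we have $w_\pm(t)^2\le e^{\theta^2}w_\pm(t-1)w_\pm(t+1)$. By Cauchy--Schwarz, $W(1)^2\le e^{\theta^2}W(0)W(2)$.

In the other direction, each $W_\pm$ is a convolution of log-concave sequences, and so is log-concave. Thus $W_\pm(0)\le W_\pm(1)/\rho_\pm$, where $\rho_\pm=W_\pm(2)/W_\pm(1)\in[e^{-\theta},e^\theta]$. Multiplying out gives $W(0)W(2)\le\cosh(2\theta)W(1)^2\le e^{2\theta^2}W(1)^2$. So \eqref{eq:eig} is at most $\tanh(\theta^2)\le\lambda$.
\end{proof}

\begin{claim}
The function $F=1_{t>n/2}$ is $O((n\lambda)^{-2a})$-close to degree $r$, where $a=\lceil r/2\rceil$.
\end{claim}
\begin{proof}
The law of $t$ is an equal mixture of the laws $p_\pm(t)\propto\binom ntw_\pm(t)$. For $t\ge t_++2/\theta$ we have $p_+(t+1)\le e^{-0.9\theta}p_+(t)$. For $t\le t_+-2/\theta$ we have
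\[
p_+(t-1)\le\frac{1+\theta/5}{1-\theta/5}\,e^{-0.9\theta}p_+(t)\le e^{-0.4\theta}p_+(t).
\]
The law $p_-$ is the mirror image of $p_+$. These geometric tails imply that for each $j$,
\begin{equation}\label{eq:conc}
\E\dist(t,\{t_-,t_+\})^j=O_j(\theta^{-j}).
\end{equation}
Let $z=(t-t_-)/(t_+-t_-)$ and $\rho=\dist(z,\{0,1\})$, so that $\E\rho^j=O_j((n\lambda)^{-j})$. Let $P$ be the polynomial with $P(0)=0$ and $P(1)=1$ whose derivative is proportional to $x^{a-1}(1-x)^{a-1}$. It has degree $2a-1\le r$, and $|P(z)-F|\lesssim\rho^a+\rho^{2a-1}$. The claim follows.
\end{proof}

Let $g$ be any polynomial of degree $r$. Call $s$ \emph{good} if $g(s)=F(s)$ and $g$ is Boolean inside $s$. Inside a good face, $g$ depends on at most $K$ vertices~\cite{NS}, which we call relevant.

Obtain $s'$ from a random face $s$ by flipping the bits of $|2t-n|$ vertices, chosen uniformly among those carrying the majority bit. This replaces $t$ by $n-t$, and $(s,s')$ has the same law as $(s',s)$. Since $\theta^2n$ is large, \eqref{eq:conc} gives $\Pr[t=n/2]\le1/4$ and $\E|2t-n|\le\theta n/2$. Given $s$, each vertex is flipped with probability at most $2|2t-n|/n$. So the probability that $s$ is good and has a relevant vertex outside $s\cap s'$ is at most $K\theta\le1/8$. The same holds for $s'$.

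If both faces are good and all their relevant vertices lie in $s\cap s'$, then $F(s)=g(s\cap s')=F(s')$, which forces $t=n/2$. Hence
\[
1\le2\Pr[s\text{ is not good}]+\tfrac18+\tfrac18+\tfrac14 ,
\]
and $s$ is good with probability at most $3/4$. This completes the proof of Theorem~\ref{thm:tight}.\qed

\end{document}
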